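# Planar Voronoi diagrams from point location: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boneh, Golan, Mozes, Prigan and Weimann showed that, after near-linear preprocessing of an undirected planar graph, any additively weighted Voronoi diagram of the $k$ vertices of a fixed face can be built in $\tilde O(k)$ time. We give a short proof that also covers directed graphs. A telescoping sum shows that all Voronoi vertices can be found with $\tilde O(k)$ nearest-site queries. These queries are answered by point location in the recursively built diagrams of the two halves of the sites. No three-site subroutine is needed, and no diagrams are merged.

## 1. The theorem and its previous proofs

Let $X$ be a simple connected plane graph with $n$ vertices. Every edge has a nonnegative length in each direction; the two lengths are equal if $X$ is undirected. Let $f_0,\dots,f_{k-1}$, with $k\ge3$, be the vertices of the outer face $F$ in counterclockwise order, listed once per visit of the boundary walk. As in [1], all other faces are triangles. This is arranged by adding edges too long to be used.

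The *sites* are the indices $0,\dots,k-1$. Given real weights $\omega$, put
$$d_a(v)=\omega(a)+\operatorname{dist}(f_a,v).$$
Site $a$ *beats* site $b$ at $v$ if $(d_a(v),a)$ is lexicographically smaller than $(d_b(v),b)$. The *colour* of $v$ is the site that beats all others at $v$, and the colour classes are the Voronoi cells. An inner face is *trichromatic* if its vertices have three different colours.

To obtain the dual diagram $\mathrm{VD}^*$, take the duals of the edges whose ends differ in colour, split the node $F$ into one leaf per incident edge, and suppress the nodes of degree two. The internal nodes of $\mathrm{VD}^*$ are the trichromatic faces.

**Theorem.** *One can preprocess $X$ in $O(n\log n)$ time so that, given any $\omega$, the diagram $\mathrm{VD}^*$ can be computed in $O(k\log^2k\log^4n)=\tilde O(k)$ time. Both algorithms are deterministic.*

This includes Theorem 1 of [1]. Shortest paths need not be unique, degrees need not be bounded, and cells may be empty.

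### Previous results

Following Cabello's use of these diagrams [2], Gawrychowski et al. [3] achieved $\tilde O(k)$ construction time after $\tilde O(nk^2)$ preprocessing. With near-linear preprocessing, the bound was $\tilde O(\sqrt{nk})$ in general [4], and $\tilde O(k)$ for string alignment grids [5].

Boneh et al. [1] proved the $\tilde O(k)$ bound for undirected graphs in two stages.

* **(A) Three sites.** They find the trichromatic face of three sites in polylogarithmic time. This uses shortest-path separators, relaxed partitions, and a long analysis of "swirly" paths.
* **(B) Merging.** They merge two diagrams by deleting obsolete Voronoi vertices, analysing the dangling edges that remain, and stitching the pieces together along a bisector traced with (A).

The simplest previous proof we know is that of Mozes and Prigan [6], which also handles directed graphs and is the construction used in [7]. They replace (A) by a centroid search in one site's shortest-path tree. The search is guided by a structural rule about where two dual paths leave that site's cell. They still rely on (B).

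### What is new

The new ingredient is Lemma 3: *the trichromatic faces of any number of sites can be found directly from colour queries.* Together with the known point-location method [8], which stage (B) also uses, this one lemma replaces both stages. Its proof is a telescoping sum, with no case analysis of crossing paths.

The idea of searching one site's tree and cotree, and inspecting the colours where paths leave its cell, is due to [6]. We exchange the roles of the two trees and make the test additive, so that it works for all sites at once. The cancellation is the one in the usual proof of the oriented Sperner lemma; a parity argument in the same spirit appears in [1].

The contribution is the proof. Our logarithmic factors are larger than those of [6], and we do not reprove their almost-linear-time distance oracle. We cite only multiple-source shortest paths and standard dynamic trees. Every fact about Voronoi diagrams that we need, including point location, is proved below.

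## 2. Set-up

### A ring around the graph

Surround $X$ by a counterclockwise cycle $s_0s_1\cdots s_{k-1}$, the *ring*. Join each $s_i$ to $f_i$ and $f_{i+1}$, with indices modulo $k$. Call the resulting graph $G$. All its inner faces are triangles. The new edges need no lengths.

For each site $a$, let $T_a$ be the spanning tree of $G$, rooted at $s_a$, that consists of

* a shortest-path tree of $X$ from $f_a$,
* the edge $s_af_a$, and
* the ring path $s_as_{a+1}\cdots s_{a-1}$.

Write $T_a[v]$ for its path from $s_a$ to $v$. The duals of the edges outside $T_a$ form a spanning tree of the dual of $G$, the *cotree* $T_a^*$. Only one ring edge is outside $T_a$, so $T_a^*$ has maximum degree three.

### Standard data structures

We use three published results.

* **Multiple-source shortest paths** (Klein [9]; see [10] for a simple analysis that allows ties). In $O(n\log n)$ time one can compute a shortest-path tree from $f_0$, together with $O(n)$ edge deletions and insertions that turn it successively into shortest-path trees from $f_1,\dots,f_{k-1}$. One also obtains a structure that returns $\operatorname{dist}(f_a,v)$ in $O(\log n)$ time.
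* **Top trees** [11]. A forest can be maintained under edge insertions and deletions, with depth, level-ancestor and lowest-common-ancestor queries relative to any root, in $O(\log n)$ worst-case time per operation.
* **Topology trees** [12]. In a forest of maximum degree three, a *cluster hierarchy* of each tree can be maintained in $O(\log n)$ time per edge insertion or deletion. This is a rooted tree of height $O(\log n)$ whose nodes are vertex sets, called *clusters*. The root is the whole vertex set, the leaves are singletons, and each non-leaf is partitioned by its at most two children. At most three forest edges leave each cluster, and they are stored with it.

**Lemma 1.** *After $O(n\log n)$ preprocessing, each of the following* tree queries *takes $O(\log^2 n)$ time, for any site $a$:*

1. *report $\operatorname{dist}(f_a,v)$;*
2. *report a depth, a level ancestor or a lowest common ancestor in $T_a$;*
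3. *in a cluster hierarchy of $T_a^*$, report the root, the children of a cluster, the cotree edges leaving it, or whether it contains the outer face.*

*Proof.* Run through $T_0,\dots,T_{k-1}$, keeping the tree in a top tree and the cotree in a topology tree. At each step, do deletions before insertions. The ring adds $O(1)$ changes per step, so there are $O(n)$ updates in all. The outer-face bit of a cluster is the OR of its children's bits.

Record every memory write with a time stamp, as in [13]. A cell of any past version can then be read by binary search in $O(\log n)$ time. Any writes made by a query go to a temporary dictionary. ∎

### Colouring by an interval of sites

Fix $\omega$. If $y$ lies on a shortest path from $f_a$ to $v$, the triangle inequality gives $d_b(v)-d_a(v)\le d_b(y)-d_a(y)$. Hence, for $y,v\in X$:

> **(P1)** If $y$ lies on $T_a[v]$ and $b$ beats $a$ at $y$, then $b$ beats $a$ at $v$.

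For an interval $S=\{p,\dots,q\}$ of sites, define a colouring $c_S$ of $G$ as follows. A vertex $v\in X$ gets the site of $S$ that beats the rest of $S$ at $v$. A ring vertex $s_j$ gets colour $j$ if $j\in S$, and colour $q$ otherwise. Then:

> **(P2)** If $v$ has colour $a$, so does every vertex of $T_a[v]$.

For $v\in X$ this follows from (P1), and for ring vertices it holds by definition. Thus each colour class $a\in S$ spans a subtree of $T_a$ containing $s_a$.

In Lemmas 2–4, colours and trichromatic faces refer to $c_S$ on $G$, and $m=|S|\ge3$. View $S$ as the corners of a convex $m$-gon, in counterclockwise order. The next lemma is the usual Voronoi–Delaunay duality.

**Lemma 2.** *The trichromatic faces correspond bijectively, through their colour triples, to the $m-2$ triangles of a triangulation of this polygon. The correspondence preserves counterclockwise order.*

*Proof.* Contract the subtree of each colour to a point. This preserves the faces and their orientations. The ring becomes an outer $m$-cycle through all the remaining vertices.

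A trichromatic face remains a triangle on three distinct vertices. Any other inner face now has at most two distinct vertices, so it is enclosed by a loop or by two parallel edges. Such a loop or pair encloses no vertex, because all vertices lie on the outer cycle. It therefore encloses no trichromatic face.

Collapsing the loops and parallel pairs leaves a triangulated $m$-gon whose inner faces are exactly the trichromatic faces. ∎

## 3. From colours to faces

A *colour query* asks for $c_S(v)$.

**Lemma 3.** *All trichromatic faces can be found with $O(m\log^2n)$ colour queries, tree queries and other operations.*

*Proof.* Fix $a\in S$. We find the $t_a$ trichromatic faces that have a vertex of colour $a$; call them *targets*. Renumber the colours starting from $a$:
$$h(v)=(c_S(v)-a)\bmod k\ \in\{0,\dots,k-1\}.$$
For adjacent vertices $u,v$, walk along $T_a[u]$ and then step to $v$. Let $\lambda(u,v)$ be the first nonzero value of $h$ on this walk, or $0$ if there is none. By (P2):

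* If $h(u)=0$, then $\lambda(u,v)=h(v)$.
* If $h(u)\ne0$, then $\lambda(u,v)$ does not depend on $v$. It can be found by binary search on $T_a[u]$, because the zeros of $h$ form a prefix of that path.

So one value of $\lambda$ costs $O(\log n)$ queries. Define
$$\varphi(u,v)=\lambda(v,u)-\lambda(u,v).$$
This function is antisymmetric. It vanishes on the edges of $T_a$: if $u$ is the parent of $v$, the two walks are $T_a[v]$, and $T_a[v]$ followed by a return to $u$.

The *charge* of an inner face with vertices $u,v,w$ in counterclockwise order is
$$
\begin{aligned}
&\varphi(u,v)+\varphi(v,w)+\varphi(w,u)\\
&\quad=[\lambda(u,w)-\lambda(u,v)]+[\lambda(v,u)-\lambda(v,w)]+[\lambda(w,v)-\lambda(w,u)].
\end{aligned}
$$
There is one bracket per vertex, and it vanishes unless $h$ is zero at that vertex. Therefore:

* If $h$ is zero at none or all of the three vertices, the charge is $0$.
* If $h$ is zero exactly at $u$ and $v$, the charge is $h(w)-h(w)=0$.
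* If $h$ is zero only at $u$, the charge is $h(w)-h(v)$. This is $0$ if $v$ and $w$ have the same colour. Otherwise the face is a target, and $h(v)<h(w)$ by Lemma 2.

Thus **targets have positive charge, and all other inner faces have charge zero.**

Now add up the charges in a cluster of $T_a^*$ that does not contain the outer face. An edge with both its faces in the cluster cancels, and an edge of $T_a$ contributes zero. What remains is the sum of $\varphi$ over the at most three cotree edges leaving the cluster, each oriented with the cluster on its left. So $O(\log n)$ queries decide whether the cluster contains a target.

Descend the hierarchy from its root, entering only clusters that contain the outer face or have positive total charge. The inner faces reached are exactly the targets. The clusters entered lie on $t_a+1$ root-to-leaf paths, so the search costs $O((t_a+1)\log^2n)$ queries.

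Do this for every $a\in S$, reporting each face only for its smallest colour. Since $\sum_a t_a=3(m-2)$, the bound follows. ∎

## 4. From faces to colours

This is the point-location method of Gawrychowski, Mozes, Weimann and Wulff-Nilsen [8]. We include a proof for completeness.

**Lemma 4.** *Given the trichromatic faces and the colours of their vertices, one can build in $O(m\log m)$ time a structure that answers a colour query with $O(\log m)$ tree queries.*

*Proof.* The colours of ring vertices are known, so let $v\in X$ have unknown colour $x$.

*Testing one triangle.* Take a trichromatic face. Let $a$ be the one of its colours that beats the other two at $v$, and let $u$ be its vertex of colour $a$. Let $w$ be another of its vertices, of colour $b$. Suppose that $x$ is not a colour of the face. We show how to decide on which side of the chord $ab$ it lies.

Follow $T_a[u]$, then the edge $uw$, then $T_b[w]$ backwards, and return from $s_b$ to $s_a$ through the outer face. By (P2), this is a simple closed curve $\Gamma$ whose vertices have colours $a$ and $b$ only. The vertex $s_x$ is on its right if $x$ lies counterclockwise between $a$ and $b$, and on its left otherwise.

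Let $y$ be the lowest common ancestor of $u$ and $v$ in $T_a$. By (P2), $y\ne v$. Walk down $T_a$ from $y$ to $v$, and then up $T_x$ from $v$ to $s_x$. After leaving $y$, this walk avoids $\Gamma$:

* The first part never returns to $T_a[u]$. By (P1) it has no vertex of colour $b$, since $a$ beats $b$ at $v$.
* The second part has colour $x$ throughout, by (P2).

So $s_x$ lies on the side of $\Gamma$ that the walk's first edge enters. That side can be read from the cyclic order of the edges at $y$, using $O(1)$ tree queries.

Applying this to both choices of $w$ identifies the side of the triangle beyond which $x$ lies. If $x$ is a corner of the triangle, the test may name any side; in particular, if $y=v$ we choose one arbitrarily.

*The search.* The triangles of Lemma 2 form a tree, in which two triangles are adjacent if they share a side. Precompute its centroid decomposition. To answer a query, test the centroid and continue in the component beyond the named side, until that component is empty. This takes $O(\log m)$ tests.

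As long as $x$ has not appeared as a corner of a tested triangle, the current component contains every triangle with corner $x$, and so is nonempty. Hence $x$ does appear. Return the site that beats all other corners of tested triangles at $v$. ∎

## 5. Proof of the theorem

The preprocessing is Lemma 1 and does not depend on $\omega$. Given $\omega$, run the following procedure on $S=\{0,\dots,k-1\}$. It returns a structure that answers colour queries for $c_S$.

> **Build$(S)$**
>
> 1. If $|S|\le2$, stop: colour queries are answered by direct comparison.
> 2. Split $S$ into two intervals $L,R$ of nearly equal size. Call Build$(L)$ and Build$(R)$.
> 3. Find the trichromatic faces of $c_S$ by Lemma 3. To answer a colour query at $v\in X$, compute $c_L(v)$ and $c_R(v)$ and return the one that beats the other at $v$.
> 4. From these faces, build the structure of Lemma 4.

Correctness follows by induction. A call with $m$ sites makes $O(m\log^2 n)$ colour queries, each costing $O(\log k)$ tree queries. Over the $O(\log k)$ levels of recursion, this gives $O(k\log^2k\log^2n)$ tree queries. By Lemma 1, the time is $O(k\log^2k\log^4n)$.

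It remains to write down $\mathrm{VD}^*$. Its internal nodes are the trichromatic faces of $X$ found by the top call. Its leaves are the bichromatic edges along $F$, which we find with $k$ more colour queries. By (P2), every cell of $X$ is connected and, if nonempty, reaches $F$. In particular $\mathrm{VD}^*$ has no cycle.

Each pair of colours $a,b$ is separated by at most one edge of $\mathrm{VD}^*$. To see this, take two edges $e,e'$ of $X$ between these two cells, and complete them to a cycle by paths inside the two cells. The cycle encloses no third colour, since that cell could not reach $F$. So every enclosed face has zero or two bichromatic edges. The dual path that enters the cycle through $e$ must therefore leave through $e'$, and $e,e'$ belong to the same edge of $\mathrm{VD}^*$.

Consequently, sorting the leaves and the sides of the trichromatic faces by colour pair matches up the two ends of every edge of $\mathrm{VD}^*$. The cyclic order at each internal node is that of its face. This takes $O(k\log k)$ time and completes the proof. ∎

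**The distance oracle.** The oracle bound of [1] follows as in that paper. The oracle of [4] described in [1, Section 2] uses an $r$-division. It needs $O(n/r)$ preprocessings of graphs of size $O(n)$, then $O(n)$ diagrams with $O(\sqrt r)$ sites each, and $\tilde O(n^2/r+n\sqrt r)$ further time. With $r=n^{2/3}$, the theorem gives construction time $\tilde O(n^{4/3})$, and the query time remains $\tilde O(1)$.
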